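\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{geometry, titlesec, enumitem}
\setlist{nolistsep}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Main Theorem}
\theoremstyle{remark}
\newtheorem{num}[theorem]{}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cB{\mathscr{B}}
\newcommand\cE{\mathscr{E}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\cJ{\mathscr{J}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cO{\mathscr{O}}
\newcommand\cP{\mathscr{P}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\bP{\mathbf{P}}
\newcommand\bA{\mathbf{A}}
\newcommand\kk{\mathbf{k}}
\DeclareMathOperator{\Ext}{Ext}
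\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tp}{end}
\DeclareMathOperator{\ev}{ev}

\title{Castelnuovo-Mumford Regularity under Kodaira Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
We determine what Kodaira vanishing alone implies for Castelnuovo-Mumford regularity.
A projective scheme of dimension $n$ and degree $d$ which satisfies it has regularity $O(nd\log d)$,
in any characteristic and with any singularities. The order $d\log d$ is attained by irreducible
varieties of every dimension $n\ge 2$. In particular, the vanishing does not imply the
Eisenbud-Goto bound, even up to a constant factor. For possibly non-reduced curves we find the optimal
leading term $\frac14 d\log_2 d$.
}

\section*{Introduction}

Let $X\subset\bP^r$ be a projective scheme of dimension $n\ge1$, degree $d$ and codimension $e\ge 1$ over an
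algebraically closed field $\kk$. Its regularity $\reg(X)$ is the least $m$ with $H^i\cI_X(m-i)=0$ for all $i>0$.
It bounds the degrees of the equations of $X$ and of their syzygies.

For a non-degenerate complex manifold one expects \cite{GLP,EG} that
\[
\reg(X)\le d-e+1.
\]
This was proved for curves by Gruson, Lazarsfeld and Peskine \cite{GLP} and for surfaces by Lazarsfeld \cite{Laz}.
In arbitrary dimension, Mumford \cite{BM}, Bertram, Ein and Lazarsfeld \cite{BEL}, and Kwak and Park \cite{KP}
obtained bounds which are linear in $d$. For singular varieties, McCullough and Peeva \cite{McCP} showed that there is
no polynomial bound in $d$. Han and Kwak \cite{HK} found counterexamples among surfaces, with regularity up to about $3d/2$
in the cases they verified.

Lazarsfeld's proof uses smoothness in two places. The first is the Kodaira vanishing
\begin{equation*}\tag{$K$}
H^i\cO_X(-l)=0\qquad\text{for $i<n$ and $l>0$.}
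\end{equation*}
The second is a description of the fibers of a general projection to $\bP^{n+1}$. This is the obstacle
in higher dimension and for singular varieties (see \cite{Kwak,NP}).
Rathmann \cite{Rat} set out to do without the fibers. He showed that for a non-degenerate variety the vanishing by
itself bounds $\reg(X)$ by a linear combination of the coefficients of the Hilbert polynomial.
This leaves open whether $(K)$ implies the conjectured bound, or any bound which is linear in the degree.

\medskip
We show that it does not, and that it fails by exactly one logarithm.

\begin{ThA}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Every projective scheme $X$ with property $(K)$ satisfies
\[
\reg(X)\le d+2nd\cdot\min(e,\;1+\log_2 d).
\]
\item[\textup{(2)}] For each $n\ge2$ there are a constant $c_n>0$ and reduced irreducible $n$-folds $X$ with property $(K)$,
of arbitrarily large degree, such that $\reg(X)\ge c_n\,d\log_2 d$.
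\item[\textup{(3)}] Curves with property $(K)$ satisfy $\reg(X)\le(\frac14+o(1))\,d\log_2d$ as $d\to\infty$.
The constant $\frac14$ is optimal.
\end{enumerate}
\end{ThA}

Here are three classes to which the upper bounds apply:
\begin{enumerate}
\item[(i)] complex varieties with rational singularities, and more generally Cohen-Macaulay varieties with
Du Bois singularities \cite{KSS};
\item[(ii)] isomorphic projections of arithmetically Cohen-Macaulay schemes, in any characteristic;
\item[(iii)] curves, reduced or not, with $H^0\cO_X(-1)=0$.
\end{enumerate}
If the vanishing in $(K)$ only holds for $l>t$, the bound in (1) increases by at most $2ndt$ (\ref{thm:bound}).
In this form it applies to every equidimensional Cohen-Macaulay projective scheme.

The surfaces in (2) are projections of rational normal scrolls. They are Cohen-Macaulay and smooth outside a conic,
and they need an equation of degree greater than $\frac1{12}d(\log_2d-2)$.

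We do not prove the conjecture for manifolds, and for manifolds (1) is weaker than Mumford's bound.
What (2) says about that case is that a proof of any linear bound has to use smoothness for more than the vanishing $(K)$.

\bigskip
The proof of (1) combines Lazarsfeld's use of a determinant with Mumford's idea of varying the projection.
For each point $z\in X$ we choose a projection to $\bP^{n+1}$ and look only at the fiber through $z$.
If its coordinate ring has a basis of monomials of degrees $a_1,\dots,a_\lambda$, then $(K)$ yields a form of degree
\[
d+\textstyle\sum_i (a_i-1)
\]
which does not vanish at $z$ and annihilates the intermediate cohomology of $\cI_X$.
The fiber is a general hyperplane section through $z$ of a scheme of length $d$. Green's restriction theorem
therefore gives $\sum a_i\le d\log_2 d$, with no information about the singularities.

For (2) we construct a family of finite sets in $\bP^j$, parametrized by $\bP^1$, each lying on a unique hypersurface
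of degree $j$. The equation of this hypersurface varies with degree about $j$ times that of the curve swept out by the points.
Our surface is the corresponding family of cones.

Section 1 contains the upper bounds and section 2 the examples. Section 3 lists some questions.

\section{Proofs of the bounds}

\begin{definition}
Let $t\ge0$. We say that $X$ has property $(K_t)$ if $H^i\cO_X(-l)=0$ for $i<n$ and $l>t$.
\end{definition}

Thus $(K)=(K_0)$. A scheme satisfies $(K_t)$ for some $t$ if and only if it is equidimensional and Cohen-Macaulay
(see the proof of \cite[III.7.6]{Har}). By Serre duality, $(K_t)$ implies that $\omega_X(n+1+t)$ is $0$-regular.

\begin{num}[Notation]\label{not}
Let $S_X$ be the homogeneous coordinate ring of $X$, and let $D^i=H^i_{\mathfrak m}(S_X)$ be its local cohomology modules.
They vanish unless $1\le i\le n+1$. Writing $\tp(D)$ for the largest degree in which $D$ is nonzero, we have
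\[
\reg(X)=1+\max_i\big(\tp(D^i)+i\big).
\]
We further set
\[
\kappa=\kappa(d,e)=\max\Big\{\frac{a\mu}{a+\mu}\;:\;a\ge1,\quad 0\le\mu\le e-1,\quad\binom{a+\mu-1}{a}<d\Big\},
\]
where $a$ and $\mu$ are integers and $a\le d$.
\end{num}

\begin{lemma}\label{lem:kappa}
We have $\kappa\le\min(e-1,\log_2d)$. Moreover $\kappa\le(\frac14+o(1))\log_2d$ as $d\to\infty$, uniformly in $e$.
\end{lemma}

\begin{proof}
Let $(a,\mu)$ be as in (\ref{not}) with $\mu\ge1$, and put $\nu=\min(a,\mu)$. Then $a\mu/(a+\mu)\le\nu\le e-1$, and
\[
d>\binom{a+\mu-1}{a}\ge\binom{2\nu-1}{\nu}\ge2^\nu-1 .
\]
This gives the first claim.

For the second we may assume $\mu\ge2$. Put $N=a+\mu-1$, $x=a/N$ and $k=Nx(1-x)$, so that $a\mu/(a+\mu)\le k+1$.
The binary entropy function satisfies $H(x)\ge4x(1-x)$. The standard estimate for binomial coefficients
\cite[Ch.~10, Lemma 7]{MS} now gives
\[
d>\binom Na\ge\frac{2^{NH(x)}}{\sqrt{8k}}\ge\frac{2^{4k}}{\sqrt{8k}}.\qedhere
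\]
\end{proof}

The next statement replaces the study of the fibers. We use Green's hyperplane restriction theorem
(\cite{Green}, \cite[4.2.12]{BH}) in the following form. Let $T$ be a graded quotient of $\kk[y_1,\dots,y_e]$, let $a\ge1$, and let
$M$ consist of the $\dim T_a$ lexicographically smallest monomials of degree $a$, where $y_1>\dots>y_e$. Then for a general
linear form $y$, the dimension of $(T/yT)_a$ is at most the number of monomials in $M$ which are not divisible by $y_e$.

\begin{proposition}\label{prop:fiber}
Let $Z\subset\bA^e$ be a finite scheme of length at most $d$, let $y$ be a general linear form, and let $c\in\kk$ be arbitrary.
Then $\cO_Z/(y-c)$ has a basis of monomials whose degrees add up to at most $\kappa\cdot\len(Z)$.
\end{proposition}

\begin{proof}
Filter $\cO_Z$ by the degree of polynomials. The associated graded ring $T$ is a quotient of $\kk[y_1,\dots,y_e]$ of
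dimension $\len(Z)$. The associated graded ring of $\cO_Z/(y-c)$ is a quotient of $T/yT$. It therefore suffices to show
\[
a\cdot\dim(T/yT)_a\le\kappa\cdot\dim T_a\qquad\text{whenever $a\ge1$ and $T_a\ne0$.}
\]
Let $M$ be as above, and let $M_0\subset M$ be the set of monomials not divisible by $y_e$. Let $y_{e-\mu}$ be the largest variable
occurring in $M$. Then $M$ contains all monomials of degree $a$ in the last $\mu$ variables, and at least one more.
Hence $\binom{a+\mu-1}{a}<d$. Since also $a<d$, we get $a\mu/(a+\mu)\le\kappa$.

Fix $s$ with $e-\mu\le s<e$. The monomials
\[
u\cdot(y_e/y_s)^i\qquad(u\in M_0,\quad 1\le i\le\deg_{y_s}u)
\]
are pairwise distinct and lie in $M\setminus M_0$. Summing over the $\mu$ values of $s$, we find
$a|M_0|\le\mu(|M|-|M_0|)$. Thus
\[
a\cdot\dim(T/yT)_a\le a|M_0|\le\frac{a\mu}{a+\mu}\,|M|\le\kappa\cdot\dim T_a.\qedhere
\]
\end{proof}

Lazarsfeld's argument rests on the isomorphism $\cE\cong\wedge^{m-1}\cE^\vee\otimes\det\cE$ for a bundle of rank $m$.
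The following variant has hypotheses at a single point.

\begin{proposition}\label{prop:det}
Let $A$ be the homogeneous coordinate ring of $\bP^{n+1}$. Let $N$ be a finitely generated graded $A$-module of multiplicity $d$,
all of whose associated primes have height one. Let $w\in\bP^{n+1}$ be a point where $\widetilde N$ has projective dimension one.
Assume the following:
\begin{enumerate}
\item[\textup{(i)}] homogeneous elements $b_1,\dots,b_\lambda\in N$ of degrees $a_1,\dots,a_\lambda$ give a basis of the fiber
$\widetilde N\otimes\kk(w)$;
\item[\textup{(ii)}] the elements of degree $\tau$ in $\Ext^1_A(N,A)$ generate the associated sheaf at $w$.
\end{enumerate}
Then there is a form $\Phi\in A$ of degree $d+\sum_i(a_i+\tau)$ with $\Phi(w)\ne0$ which annihilates $\Ext^i_A(N,A)$ for all $i\ge2$.
\end{proposition}

\begin{proof}
The minimal resolution of $\widetilde N_w$ is given by a square matrix of size $\lambda$, so the stalk of $\Ext^1$ at $w$ also has
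$\lambda$ minimal generators. By (ii) we can take them from $\Ext^1_A(N,A)_\tau$. They define an extension of graded modules
\[
0\to A(\tau)^{\lambda}\to Y\to N\to0 .
\]
By construction $\widetilde Y_w$ has projective dimension at most one and $\Ext^1(\widetilde Y_w,\cO_w)=0$. Hence it is free, of rank $\lambda$.

Lifting the $b_i$ gives a map $\iota\colon P=\oplus_iA(-a_i)\to Y$. The surjection
$\widetilde Y\otimes\kk(w)\to\widetilde N\otimes\kk(w)$ is bijective for reasons of dimension, so $\iota$ is an isomorphism at $w$.
In particular $\iota$ is injective and its cokernel $Q$ is a torsion module.

For a graded torsion module $L$ put $\Phi_L=\prod_\pi\pi^{\len(L_{(\pi)})}$, the product running over the height one primes $(\pi)$.
Let $\Phi=\Phi_Q$. Then $\Phi(w)\neq0$ and
\[
\deg\Phi=c_1(\widetilde Y)-c_1(\widetilde P)=d+\lambda\tau+\textstyle\sum_ia_i .
\]

We claim that multiplication by $\Phi$ on $Y$ factors through $P$. Let $Y_0$ be the torsion submodule of $Y$, and let
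$Q_1=Y/(Y_0+\iota P)$. The exact sequence $0\to Y_0\to Q\to Q_1\to0$ shows that $\Phi=\Phi_{Y_0}\Phi_{Q_1}$.
Since $Y_0$ embeds into $N$, its associated primes have height one, and therefore $\Phi_{Y_0}Y_0=0$.

Now view $Y/Y_0$ as a submodule of $P\otimes\operatorname{Frac}(A)$. Then $\Phi_{Q_1}\cdot(Y/Y_0)$ lies in $P_{(\pi)}$ for
every height one prime, hence in $P$. This defines $\psi\colon Y\to P$ with $\iota\psi(v)-\Phi_{Q_1}v\in Y_0$ for all $v\in Y$.
Multiplying by $\Phi_{Y_0}$ gives $\iota\circ(\Phi_{Y_0}\psi)=\Phi\cdot\mathrm{id}_Y$, as claimed.

As $P$ is free, $\Phi$ annihilates $\Ext^i_A(Y,A)$ for $i\ge1$. For $i\ge2$ this module equals $\Ext^i_A(N,A)$.
\end{proof}

\begin{proposition}\label{prop:ann}
Suppose that $X$ satisfies $(K_t)$, and put $\rho=\lfloor d(\kappa+\max(t,1))\rfloor$.
\begin{enumerate}
\item[\textup{(i)}] The forms of degree $\rho$ which annihilate $D^1,\dots,D^n$ have no common zero on $X$.
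\item[\textup{(ii)}] $\tp(D^{n+1})\le d-n-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z\in X$. Choose linear forms $x_0,\dots,x_n$ without common zero on $X$ such that $x_1,\dots,x_n$ vanish at $z$.
Complete them to coordinates by forms $y_1,\dots,y_e$ vanishing at $z$. Since $X$ is Cohen-Macaulay,
\[
Z=X\cap\{x_1=\dots=x_n=0\}
\]
has length $d$. It lies in the affine space $\bA^e$ with coordinates $y_i/x_0$.

Let $y$ be a general linear combination of the $y_i$. Consider the finite map
\[
f=(x_0:\dots:x_n:y)\colon X\to\bP^{n+1}
\]
and the point $w=f(z)$. We apply (\ref{prop:det}) to $N=S_X$, regarded as a module over $A=\kk[x_0,\dots,x_n,y]$.
The conditions on the associated primes and the projective dimension hold because $X$ is equidimensional and Cohen-Macaulay.

The fiber of $f_*\cO_X$ at $w$ is $\cO_Z/(y)$. By (\ref{prop:fiber}) it has a basis of $\lambda\le d$ monomials with
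$\sum a_i\le\kappa d$.

The module $\Ext^1_A(S_X,A)$ is a twist of the canonical module of $S_X$. It has depth at least two, so its piece of degree
$\tau$ is $H^0\omega_X(n+2+\tau)$. The sheaf $f_*\omega_X(n+1+t)$ is $0$-regular on $\bP^{n+1}$, hence globally generated.
We may therefore take $\tau=t-1$.

We obtain a form $\Phi$ with $\Phi(z)\neq0$, of degree at most $d+\kappa d+\lambda(t-1)$, hence at most $\rho$.
By local duality it annihilates $D^i$ for $i\le n$. Multiplying by a power of $x_0$ makes its degree equal to $\rho$.

(ii) $\cO_Z$ has a basis of $d$ monomials of degree at most $d-1$. Over $\kk[x_0,\dots,x_n]$ they generate a free submodule
$F\subset S_X$ with $\dim S_X/F\le n$. Hence $D^{n+1}$ is a quotient of $H^{n+1}_{\mathfrak m}(F)$, which vanishes in degrees
above $(d-1)-(n+1)$.
\end{proof}

It is well known that cohomological annihilators lead to regularity bounds, see \cite{MV,Chardin}.
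We include the short argument in the form we need.

\begin{theorem}\label{thm:bound}
If $X$ satisfies $(K_t)$, then
\[
\reg(X)\le d-n+2nd\big(\kappa+\max(t,1)\big).
\]
\end{theorem}

\begin{proof}
By (\ref{prop:ann}) there are forms $\Phi_0,\dots,\Phi_n$ of degree $\rho$ which annihilate $D^1,\dots,D^n$ and have no common
zero on $X$. Their Koszul complex on $S_X$ has homology of finite length. Taking local cohomology, we get a spectral sequence
\[
E_2^{-p,q}=H_p(\Phi_0,\dots,\Phi_n;D^q)
\]
whose limit vanishes in positive total degree.

For $1\le i\le n$ we have $E_2^{0,i}=D^i$. No nonzero differential leaves this position, so $D^i$ is exhausted by the differentials
arriving from $E_s^{-s,i+s-1}$ for $s\ge2$. These are subquotients of direct sums of copies of $D^{i+s-1}(-s\rho)$. Hence
\[
\tp(D^i)\le\max_{s\ge2}\big(\tp(D^{i+s-1})+s\rho\big).
\]
Since $s\le2(s-1)$, descending induction gives
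\[
\tp(D^i)\le d-n-2+2(n+1-i)\rho\qquad(1\le i\le n+1).
\]
The resulting bound for $1+\tp(D^i)+i$ is largest for $i=1$, where it equals $d-n+2n\rho$.
\end{proof}

For curves we can save the factor $2$ by staying closer to Lazarsfeld's argument.

\begin{theorem}\label{thm:curve}
If $n=1$ and $X$ satisfies $(K)$, then $\reg(X)\le(\kappa+2)d$.
\end{theorem}

\begin{proof}
Choose linear forms $x_0,x_1$ without common zero on $X$, and let $Z=X\cap\{x_1=0\}\subset\bA^e$.
Let $y$ be a general linear form; in particular it separates the points of $Z$. Put $f=(x_0:x_1:y)\colon X\to\bP^2$ and $\cB=f_*\cO_X$.

Apply (\ref{prop:fiber}) to each connected component of $Z$ and collect the resulting monomials. They define a map
\[
\cP=\oplus_{i=1}^m\cO(-a_i)\to\cB,\qquad\textstyle\sum a_i\le\kappa d,
\]
which is surjective along the line $x_1=0$. Its cokernel $\cQ$ therefore has finite support. Let $\cE$ be its kernel.

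The fibers of $f$ have length at most $d$. Hence the forms of degree $d-1$ on $\bP^r$ give a surjection $\cP'\to\cB$, where $\cP'$ is
a sum of copies of $\cO(1-d)$. The kernel $\cL$ of $\cP\oplus\cP'\to\cB$ is locally free, and we have an exact sequence
\[
0\to\cE\to\cL\to\cP'\to\cQ\to0 .
\]
Let $\cG$ be the cokernel of $\cP'^\vee\to\cL^\vee$. Then $\cG^\vee=\cE$, and there is an exact sequence
\[
0\to\cP^\vee\to\cG\to f_*\omega_X(3)\to0 .
\]
Thus $\cG$ is $0$-regular of rank $m$, with first Chern class $c=d+\sum a_i$. It is locally free outside the support of $\cQ$.

Let $\cK$ be the kernel of $H^0\cG\otimes\cO\to\cG$. For $l\ge-1$ we have $H^2\cK(l)=H^1\cG(l)=0$.
The kernel of $\wedge^iH^0\cG\otimes\cO\to\wedge^i\cG$ is a quotient of a sum of copies of $\cK$, and $H^2$ is right exact on $\bP^2$.
Hence
\[
H^1\big((\wedge^i\cG)(l)\big)=0\qquad\text{for all $i$ and all $l\ge-1$.}
\]

The maximal minors of $\cL\to\cP'$ define a map $\wedge^m\cG\to\cO(c)$. Its image is $\cJ(c)$, where $\cJ$ is the Fitting ideal of $\cQ$,
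so that $\cJ\cQ=0$. This map induces $\wedge^{m-1}\cG\to\cE(c)$. Both maps are isomorphisms outside a finite set, and therefore
\[
H^1\cJ(k)=H^1\cE(k)=0\qquad\text{for $k\ge c-1$.}
\]

Now let $k\ge c+d-2$. Then $H^0\cP'(k)$ surjects onto $H^0\big((\cP'/\cJ\cP')(k)\big)$, hence onto $H^0\cQ(k)$.
After subtracting a polynomial, any section of $\cO_X(k)$ is thus a section of $(\cP/\cE)(k)$, and then it lifts to $\cP(k)$.
So $H^1\cI_X(k)=0$. Together with (\ref{prop:ann})(ii), this gives $\reg(X)\le c+d-1$.
\end{proof}

\section{Geometry of the extremal examples}

We begin with non-reduced schemes, where the mechanism is easy to see. For $j=n=1$ they are the ropes of \cite{NNS}.

\begin{num}[Multiple linear spaces]\label{num:mult}
Let $W$ be a vector space of dimension $e$, let $j\ge1$, and assume that $h=\dim S^jW$ exceeds $n$. Put $b=j+t$.
A general matrix of forms of degree $b$ on $\bP^n$ gives a surjection $S^jW\otimes\cO\to\cO(b)^{h-n}$. It makes
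\[
\bigoplus_{i<j}S^iW\otimes\cO(-i)\;\oplus\;\cO(t)^{h-n}
\]
a quotient of the symmetric algebra of $W\otimes\cO(-1)$. The spectrum of this quotient is a subscheme $X\subset\bP^{n+e}$, supported
on $\bP^n$, of degree $d=\binom{e+j}{j}-n$. It satisfies $(K_t)$, since the displayed sheaf is a sum of line bundles of degree at most $t$.

The group $H^1\cI_X(k)$ is the cokernel of
\[
S^jW\otimes H^0\cO(k-j)\to H^0\cO(k+t)^{h-n}.
\]
The module presented by our matrix has finite length, so it is resolved by the Buchsbaum-Rim complex. If its generators are placed
in degree $0$, the last term of that complex is generated in degree $bh$, and the module ends in degree $bh-n-1$. Therefore
\[
\reg(X)\ge(j+t)h-t-n+1 .
\]
\end{num}

\begin{examples}\label{ex}
These schemes show that each feature of (\ref{thm:bound}) is needed.
\begin{enumerate}
\item[1.] Let $n=1$, $t=0$ and $e=j\ge2$. Then $d=2h-1<4^j$, and $\reg(X)\ge jh>\frac14d\log_2d$.
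\item[2.] Let $t=0$, fix $n$ and $e\ge2$, and let $j\to\infty$. Then $jh=e\binom{e+j-1}{e}$, so $\reg(X)\ge(e-o(1))d$.
\item[3.] Let $n=j=1$. Then $d=e$ and $\reg(X)\ge(t+1)(d-1)+1$.
\item[4.] Let $t=0$, $j=3$ and $n=h-1$. Then $d=\binom{e+2}{2}+1$, while $\reg(X)\ge2\binom{e+2}{3}$ has order $d^{3/2}$.
So the constant in front of $d\log d$ has to depend on $n$.
\end{enumerate}
\end{examples}

\begin{num}[Notation for the surfaces]
Reduced irreducible curves satisfy $\reg(X)\le d$ by \cite{GLP}. We will instead reproduce the structure of (\ref{num:mult})
along the singular curve of an irreducible surface.

Fix $j\ge3$, and put $V=H^0\cO_{\bP^j}(1)$ and $p=\binom{2j-1}{j}$. Then
\[
\dim S^{j-1}V=p,\qquad\dim S^jV=2p .
\]
Let $q_1,\dots,q_p\in\bP^j$ be general points, represented by vectors $v_1,\dots,v_p\in\kk^{j+1}$.
Evaluation $S^iV\to\kk^p$ is injective for $i<j$ and surjective for $i=j$. Let $I\subset S^jV$ be its kernel, of dimension $p$.
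\end{num}

\begin{lemma}\label{lem:points}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For general $u_1,\dots,u_{p-2}\in\kk^{j+1}$, the forms in $I$ which vanish at these vectors make up a pencil without
common factor. For each $\alpha$, some member of it is nonsingular at $q_\alpha$.
\item[\textup{(ii)}] The tuples $(u_1,\dots,u_{p-1})$ for which evaluation $I\to\kk^{p-1}$ is not surjective form a subset of
codimension at least $2$ in $(\kk^{j+1})^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an irreducible form $F$ of degree $j$ and $2p-2$ general points of the hypersurface $F=0$. They impose independent conditions
on $S^jV$, since $F$ is the only form of degree $j$ vanishing on the hypersurface, up to scalars. The pencil through these points contains $F$.
So it has no common factor, and it has a member which is nonsingular at all of the points. These properties are open, hence they hold for
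$2p-2$ general points of $\bP^j$.

(ii) For $l\le p-1$, let $\Delta_l$ be the set of $l$-tuples which impose dependent conditions on $I$. We show by induction that
$\Delta_l$ has codimension at least $2$, starting from $\Delta_0=\emptyset$. Suppose that $(u',u)\in\Delta_l$ and $u'\notin\Delta_{l-1}$.
Then $u$ is a common zero of all forms in $I$ which vanish at $u'$. This zero set is always a proper subset of $\kk^{j+1}$, and by (i) it has
codimension at least $2$ when $u'$ is general. The claim follows.
\end{proof}

For a curve $C\subset\bP^1\times\bP^j$ whose projection $\pi\colon C\to\bP^1$ is finite and flat, we consider the maps of vector bundles
\[
\ev_i\colon S^iV\otimes\cO_{\bP^1}\to\pi_*\cO_C(0,i).
\]
We denote their kernels by $\cK_i$ and their cokernels by $\cQ_i$.

\begin{proposition}\label{prop:C}
There is a smooth rational curve $C\subset\bP^1\times\bP^j$ with $\deg\cO_C(1,0)=2p-1$ and $\deg\cO_C(0,1)=2p-2$ such that
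\begin{enumerate}
\item[\textup{(i)}] for $0\le i<j$, the map $\ev_i$ is injective on every fiber, and $H^0\cQ_i(-2i-1)=0$;
\item[\textup{(ii)}] $\ev_j$ is surjective;
\item[\textup{(iii)}] $C\to\bP^j$ is an embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a nodal chain of rational curves which satisfies (i) and (ii), and then smooth it.

Choose $2p-2$ distinct points $s_\alpha,s'_\alpha\in\bP^1$ ($1\le\alpha\le p-1$), with linear equations $\ell_\alpha,\ell'_\alpha$.
We call them the marked points. For $w=(w_\alpha)\in(\kk^{j+1})^{p-1}$ put
\[
\gamma_\alpha=\ell_\alpha'^{\,2}\,v_\alpha+\ell_\alpha\ell'_\alpha\,w_\alpha+\ell_\alpha^2\,v_{\alpha+1}.
\]
If $s\ne s_\alpha,s'_\alpha$, then $w_\alpha\mapsto\gamma_\alpha(s)$ is an affine automorphism of $\kk^{j+1}$.

For general $w$, the map $\gamma_\alpha$ embeds $\bP^1$ as a conic. It sends $s_\alpha$ to $q_\alpha$ and $s'_\alpha$ to $q_{\alpha+1}$,
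and it misses the other $q_\beta$. The graphs $\Gamma_\alpha$ of these maps are pairwise disjoint, because meeting over a given point
of $\bP^1$ is a condition of codimension $j\ge2$ on $w$. Hence
\[
C_0=\bigcup_{\alpha=1}^{p}\big(\bP^1\times\{q_\alpha\}\big)\;\cup\;\bigcup_{\alpha=1}^{p-1}\Gamma_\alpha
\]
is a nodal chain of smooth rational curves with the required degrees. Restriction to the $p$ horizontal components gives exact sequences
\[
0\to\cO(2i-2)^{p-1}\to\pi_*\cO_{C_0}(0,i)\to\cO^p\to0 .
\]

For $i<j$ the composition of $\ev_i$ with the map on the right is a constant injection. So $\ev_i$ is injective on fibers,
and $\cQ_i$ is an extension of a trivial bundle by $\cO(2i-2)^{p-1}$. This proves (i) for $C_0$.

For $i=j$ the composition is surjective with kernel $I\otimes\cO$. Thus (ii) amounts to the surjectivity of
\[
\psi\colon I\otimes\cO\to\cO(2j-2)^{p-1},\qquad F\mapsto\big(F(\gamma_\alpha)/\ell_\alpha\ell'_\alpha\big)_\alpha .
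\]
At an unmarked point $s$, the components of $\psi(s)$ are the evaluations at the vectors $\gamma_\alpha(s)$, up to nonzero factors.
By (\ref{lem:points})(ii), the $w$ for which $\psi(s)$ is not surjective have codimension at least $2$. As $s$ varies in a curve,
a general $w$ works for all unmarked points at once.

At $s=s_\alpha$, the $\alpha$-th component of $\psi(s)$ is, up to a nonzero factor, the derivative of $F$ at $v_\alpha$ in the direction $w_\alpha$.
The other components are evaluations at $p-2$ general vectors. By (\ref{lem:points})(i), $\psi(s)$ is surjective for general $w$.
The same argument applies at $s'_\alpha$. This proves (ii) for $C_0$.

Now smooth the abstract curve $C_0$ in a one-parameter family. After an \'etale base change, the line bundles $\cO_{C_0}(1,0)$ and $\cO_{C_0}(0,1)$
extend to the family. They have non-negative degree on each component of the chain, so their $H^1$ vanishes and their sections extend as well.
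After shrinking the base we obtain a flat family of curves in $\bP^1\times\bP^j$, finite and flat over $\bP^1$, whose general member is smooth and rational.
The bundles $\pi_*\cO_C(0,i)$ commute with base change, so (i) and (ii) are open conditions and hold for this general member.

Finally, the maps $\bP^1\to\bP^1\times\bP^j$ with the given degrees form an irreducible family. Condition (iii) holds on a nonempty open subset
of it, because $2p-2\ge j\ge3$.
\end{proof}

For such a curve, $\ev_i$ is surjective for all $i\ge j$. The bundle $\pi_*\cO_C(0,j)$ has rank $2p-1$ and Euler characteristic $j(2p-2)+1$.
Hence $\cK_j$ is a line bundle, and
\begin{equation*}\tag{$*$}
\cK_j\cong\cO_{\bP^1}\big(-2(j-1)(p-1)\big).
\end{equation*}

Take disjoint linear subspaces $\bP^2$ and $\bP^j$ of $\bP^{j+3}$, and embed $\bP^1$ as a conic $T\subset\bP^2$.
Each point of $C$ determines a point of $T$ and a point of $\bP^j$. Let $X$ be the union of the lines joining these pairs of points.

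\begin{theorem}\label{thm:surface}
$X\subset\bP^{j+3}$ is a non-degenerate irreducible surface of degree $d=6p-4$, smooth outside $T$, which has property $(K)$.
It is not cut out as a scheme by hypersurfaces of degree $(j-1)p$. In particular
\[
\reg(X)>(j-1)p>\tfrac1{12}\,d\,(\log_2d-2).
\]
\end{theorem}

\begin{proof}
$X$ is the image of a finite map $\nu$ from the rational normal scroll
\[
\widetilde X=\bP\big(\cO_C(2,0)\oplus\cO_C(0,1)\big),
\]
whose degree is $2(2p-1)+(2p-2)=6p-4$. The complement of $\bP^2$ in $\bP^{j+3}$ is a vector bundle over $\bP^j$.
By (\ref{prop:C})(iii), $\nu$ embeds the preimage of this open set as a line subbundle over $C\subset\bP^j$.
So $\nu$ is an isomorphism over $X\setminus T$, and $d=6p-4$. The surface is non-degenerate because $T$ spans $\bP^2$ and $\ev_1$ is injective.

Similarly, $U=\bP^{j+3}\setminus\bP^j$ is a vector bundle over $\bP^2$. Its restriction to $T\cong\bP^1$ and the preimage of $U$ in $\widetilde X$ are
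\[
U_T=\Spec_{\bP^1}\bigoplus_{i\ge0}S^iV\otimes\cO(-2i),\qquad
\nu^{-1}(U)=\Spec_{\bP^1}\bigoplus_{i\ge0}\pi_*\cO_C(0,i)\otimes\cO(-2i).
\]
In these terms $\nu$ is given by the maps $\ev_i$. Hence the ideal of $X\cap U$ in $U_T$ is $\oplus_i\cK_i(-2i)$.
The sheaf $\nu_*\cO_{\widetilde X}/\cO_X$ is supported on $T$, and its direct image on $\bP^1$ is $\oplus_{i<j}\cQ_i(-2i)$.

On $U_T$ the sheaf $\cO(1)$ is the pullback of $\cO_{\bP^1}(2)$. For $l>0$, (\ref{prop:C})(i) therefore gives
\[
H^0\big((\nu_*\cO_{\widetilde X}/\cO_X)(-l)\big)=\bigoplus_{i<j}H^0\cQ_i(-2i-2l)=0 .
\]
On the scroll, $H^0\cO_{\widetilde X}(-l)=H^1\cO_{\widetilde X}(-l)=0$. It follows that $H^0\cO_X(-l)=H^1\cO_X(-l)=0$, which is $(K)$.

Since $\cK_i=0$ for $i<j$, the line bundle $\cK_j(-2j)$ on $T$ is a quotient of $\cI_X$. If $\cI_X(m)$ is globally generated,
then $\cK_j(2m-2j)$ has non-negative degree. By $(*)$ this means
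\[
m\ge j+(j-1)(p-1)=(j-1)p+1 .
\]
The last inequality of the theorem follows from $p>d/6$ and $d<3\binom{2j}{j}<4^j$.
\end{proof}

The first of these surfaces whose equations are forced to exceed its degree occurs for $j=7$. It lies in $\bP^{10}$, has degree $10292$,
and is not cut out in degree $10296$.

For all of them, $\cI_X(2)$ has Rathmann's property $(C_3)$, that is, $H^i\cI_X(1-i)=0$ for $i<3$ and $H^i\cI_X(2-i)=0$ for $i>3$.
So no refinement of the argument in \cite{Rat} which uses only this property can give a bound linear in the degree.

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from (\ref{thm:bound}) and (\ref{lem:kappa}). Part (3) follows from (\ref{thm:curve}), (\ref{lem:kappa}) and the first
example in (\ref{ex}).

For (2), let $X$ be the surface of (\ref{thm:surface}), and consider $X_n=X\times\bP^{n-2}$ in its Segre embedding.
It has degree $\binom n2(6p-4)$, and it satisfies $(K)$ by the K\"unneth formula. The scheme-theoretic intersection of $X_n$ with
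the linear space $\bP^{j+3}\times\{\text{point}\}$ is $X$. Hence $X_n$ is not cut out in degree $(j-1)p$ either, and $\reg(X_n)>(j-1)p$.
Now let $j\to\infty$.
\end{proof}

\section{Open problems}

\begin{num}[Singularities]
The surfaces of (\ref{thm:surface}) are not normal. Transversally to $T$ they are cones over $2p-1$ points, and the large degree of
their equations comes from the way these points move. Are there normal varieties with property $(K)$, of fixed dimension,
for which $\reg(X)/d$ is unbounded? One would need families of projectively normal varieties in place of the finite sets.
\end{num}

\begin{num}[The leading constant]
Let $\gamma_n$ be the upper limit of $\reg(X)/(d\log_2d)$ as $d\to\infty$, taken over all $n$-dimensional schemes with property $(K)$.
We have shown that $\gamma_1=\frac14$, and (\ref{thm:bound}) and (\ref{num:mult}) give $\frac14\le\gamma_n\le\frac n2$.
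Is $\gamma_n=\frac14$ for all $n$? The proof of (\ref{thm:curve}) does not carry over, because the exceptional fibers of one projection
are no longer finite in number.
\end{num}

\begin{num}[The dimension]
The last example in (\ref{ex}) is non-reduced. We do not know whether reduced irreducible varieties with property $(K)$ satisfy
$\reg(X)\le C\,d\log d$ for $d\ge2$ with an absolute constant $C$.
\end{num}

\end{document}
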